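\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,mathpartir,bm,xspace}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\def\ra{\rightarrow}
\def\lra{\hookrightarrow}
\def\T{\mathcal{T}}
\def\Tax{\mathcal{T}^{ax}}
\def\Type{\mbox{\tt TYPE}}
\def\Set{\mathit{Set}}
\def\El{\mathit{El}}
\def\Prf{\mathit{Prf}}
\def\vdashr{\vdash_{\mathcal{R}}}
\def\trad{\mathrel{\triangleleft}}
\def\Un{\mathsf{U}}
\def\Tm{\mathsf{Tm}}
\def\cpi{\mathsf{pi}}
\def\lam{\mathsf{lam}}
\def\app{\mathsf{app}}
\def\coe{\mathsf{coe}}
\def\transp{\mathsf{transp}}
\def\prm{\mathrm{par}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\bTy{\mathbf{Ty}}
\def\bTm{\mathbf{Tm}}
\def\Yo{\mathrm{Y}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\lpc}{$\lambda\Pi$-calculus\xspace}
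\newcommand{\lpcm}{$\lambda\Pi$-calculus modulo theory\xspace}
\newcommand{\al}{\emph{et al.}\xspace}

\title{\texorpdfstring{Eliminating All the Rewrite Rules \\ of the $\lambda\Pi$-Calculus Modulo Theory}{Eliminating All the Rewrite Rules of the LambdaPi-Calculus Modulo Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Eliminating All the Rewrite Rules}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \lpcm extends the logical framework LF with rewrite rules on terms and on types. We show that all the rules of a theory can be replaced by equational axioms, provided that they are well typed, and that the resulting signature of LF proves exactly the same statements of the original language. No encoding of propositions is assumed and no restriction is put on the types or on the derivations. When conversion includes $\eta$, the signature is finite. Without $\eta$, we show that it cannot be finite, even for a theory with a single rule. We also show that typed and untyped conversion may differ for a confluent theory, and that the injectivity of products reconciles them for the usual rules.
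\end{abstract}

\section{Introduction}

A proof checker can be told in two ways that $x + 0$ is $x$. It can be given an axiom, which proofs must invoke whenever they need it, or a rewrite rule $x + 0 \lra x$, which it applies silently. The second choice gives shorter proofs and the first one a simpler checker. One would like both to give the same theorems. With dependent types this is delicate, because a statement about a list of length $n + 0$ may no longer be well formed once the rule is gone.

The \lpcm~\cite{lambdapi} is a natural place to study this question. It adds user-defined rewrite rules to the \lpc, also called LF~\cite{LF}, and it underlies the \textsc{Dedukti} language, in which many logics have been expressed~\cite{dedukti,theoryU}. Its rules may rewrite types as well as terms. For instance, the rule $\Prf~(p \Rightarrow q) \lra \Prf~p \ra \Prf~q$ turns the proofs of an implication into functions.

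Blot, Dowek, Traversié and Winterhalter~\cite{BDTW} gave the first translation from rules to axioms in this framework. It makes conversions explicit by means of transports, as Oury~\cite{oury} and Winterhalter \al~\cite{WST} had done for equality reflection. Their theorem has four limits. First, the theory must be built on a fixed \emph{prelude} encoding of propositions and proofs, without further rules on types, and the derivations must be \emph{small}, which excludes types such as $\Prf~p \ra \Set \ra \Prf~q$. Second, the four rewrite rules of the prelude remain in the target. Third, the target has infinitely many axioms, since equality is given by schemas indexed by types. Fourth, theorems are only carried from the source to the target. The converse cannot be expected, as that target proves function extensionality for Leibniz equality, which is independent of the usual type theories~\cite{next700}.

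The main obstacle is that the \lpc has no polymorphism. An axiom only speaks of types of a fixed shape, whereas a statement may contain variables of arbitrarily complex types, and rewriting may take place under their arguments. We get around this by working with equations between \emph{closed} terms. Such an equation can be used under any number of binders, through a Leibniz principle at one fixed type. With $\eta$, finitely many closed equations are enough to show that every type is isomorphic to a type of a universe, where equality can be axiomatized once and for all.

\paragraph{Contribution.} We remove the four limits. For every theory $\T$ with well-typed rules, we build a signature $\Tax$ of the plain \lpc in which each rule has become one equational axiom. A statement is provable in $\T$ if and only if its translation is provable in $\Tax$, and a statement that is well formed without the rules is its own translation (\cref{thm_elim,cor_cons}). This holds with and without $\eta$, and $\Tax$ is finite with $\eta$. The last condition is necessary: without $\eta$, a theory with the single rule $c \lra d$ has no such finite axiomatization (\cref{thm_eta}). Finally, Blot \al leave open whether typed and untyped conversion agree in the \lpcm. We show that they do not in general (\cref{prop_counter}), and that they do for confluent theories with the usual kind of rules, once the injectivity of products is added to typed conversion (\cref{prop_untyped}).

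\paragraph{Outline of the paper.} \Cref{part_lpcm} presents the calculus and compares its two notions of conversion. \Cref{part_eq} introduces the axioms of equality and shows that finitely many of them suffice with $\eta$. The translation and its converse are in \cref{part_trans}. \Cref{part_eta} proves that $\eta$ is needed for finiteness.

\section{Theories and Their Conversion}
\label{part_lpcm}

In this section, we fix a presentation of the calculus with typed conversion, and we relate it to the presentation with untyped conversion used by \textsc{Dedukti}.

\subsection{The Type System}

We use the following syntax, where $c$ is a term constant and $C$ a type constant.
\begin{align*}
&\textit{Terms} && t, u \Coloneqq c \mid x \mid \lambda x : A.~t \mid t~u \\
&\textit{Types} && A, B \Coloneqq C~\bm{t} \mid \Pi x : A.~B \\
&\textit{Contexts} && \Gamma, \Delta \Coloneqq \langle\rangle \mid \Gamma, x : A \\
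&\textit{Signatures} && \Sigma \Coloneqq \langle\rangle \mid \Sigma, C : \Pi\Delta.~\Type \mid \Sigma, c : A \mid \Sigma, [\Delta]~\ell \lra r
\end{align*}
As in Harper and Pfenning's presentation of LF~\cite{HP}, there is no abstraction at the level of type families. Such abstractions do not occur in the small derivations of~\cite{BDTW} either. An \emph{expression} $M, N$ is a term or a type, and $K$ is a type or $\Type$. The two sides of a rule are both terms or both types. We write $M[t]$ for $M[x \mapsto t]$ when $x$ is clear. If $\Delta = x_1 : B_1, \ldots, x_n : B_n$, then $\Gamma \vdash \bm{t} : \Delta$ means that $\vdash \Gamma$ and $\Gamma \vdash t_i : B_i[\bm{t}]$ for all $i$, and similarly for $\Gamma \vdash \bm{t} \equiv \bm{u} : \Delta$. A type is \emph{provable} in $\Gamma$ when some term has this type in $\Gamma$.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right={[Empty]}]{ }{\vdash \langle\rangle}

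\inferrule*[right={[Decl]}]{\vdash \Gamma \\ \Gamma \vdash A : \Type}{\vdash \Gamma, x : A}

\inferrule*[right={[Var]}]{\vdash \Gamma \\ x : A \in \Gamma}{\Gamma \vdash x : A}

\inferrule*[right={[Const]}]{\vdash \Gamma \\ c : A \in \Sigma}{\Gamma \vdash c : A}

\inferrule*[right={[Atom]}]{C : \Pi\Delta.~\Type \in \Sigma \\ \Gamma \vdash \bm{t} : \Delta}{\Gamma \vdash C~\bm{t} : \Type}

\inferrule*[right={[Prod]}]{\Gamma \vdash A : \Type \\ \Gamma, x : A \vdash B : \Type}{\Gamma \vdash \Pi x : A.~B : \Type}

\inferrule*[right={[Abs]}]{\Gamma \vdash A : \Type \\ \Gamma, x : A \vdash t : B}{\Gamma \vdash \lambda x : A.~t : \Pi x : A.~B}

\inferrule*[right={[App]}]{\Gamma \vdash t : \Pi x : A.~B \\ \Gamma \vdash u : A}{\Gamma \vdash t~u : B[u]}

\inferrule*[right={[Conv]}]{\Gamma \vdash t : A \\ \Gamma \vdash A \equiv B : \Type}{\Gamma \vdash t : B}

\inferrule*[right={[Beta]}]{\Gamma, x : A \vdash t : B \\ \Gamma \vdash u : A}{\Gamma \vdash (\lambda x : A.~t)~u \equiv t[u] : B[u]}

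\inferrule*[right={[Eta]}]{\Gamma \vdash t : \Pi x : A.~B}{\Gamma \vdash \lambda x : A.~t~x \equiv t : \Pi x : A.~B}

\inferrule*[right={[Rule]}]{[\Delta]~\ell \lra r \in \Sigma \\ \Delta \vdash \ell : K \\ \Gamma \vdash \bm{t} : \Delta}{\Gamma \vdash \ell[\bm{t}] \equiv r[\bm{t}] : K[\bm{t}]}

\inferrule*[right={[InjDom]}]{\Gamma \vdash \Pi x : A.~B \equiv \Pi x : A'.~B' : \Type}{\Gamma \vdash A \equiv A' : \Type}

\inferrule*[right={[InjCod]}]{\Gamma \vdash \Pi x : A.~B \equiv \Pi x : A'.~B' : \Type}{\Gamma, x : A \vdash B \equiv B' : \Type}
\end{mathpar}
\caption{Typing and conversion rules. The rule \textsc{Eta} is optional.}
\label{fig_rules}
\end{figure}

The rules are those of \cref{fig_rules}, together with the usual rules stating that $\equiv$ is an equivalence relation, is stable under conversion of $K$, and is a congruence for $C~\bm{t}$, products, abstractions and applications. For instance, $A \equiv A'$ in $\Gamma$ and $B \equiv B'$ in $\Gamma, x : A$ give $\Pi x : A.~B \equiv \Pi x : A'.~B'$. Each conversion rule also has as premises the typing judgments of the two sides of its conclusion. These \emph{presuppositions} follow from the other premises, and only serve in inductions. We say \emph{with $\eta$} or \emph{without $\eta$} according to whether \textsc{Eta} is present.

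\begin{definition}[Theory]
A theory is a finite signature in which each entry is well formed with respect to the previous ones: $\vdash \Delta$ for $C : \Pi\Delta.~\Type$, $\vdash A : \Type$ for $c : A$, and $\Delta \vdash \ell : K$ and $\Delta \vdash r : K$ for some $K$ in the case of $[\Delta]~\ell \lra r$.
\end{definition}
We assume neither confluence nor termination. As in~\cite{lambdapi}, and as in the translation of~\cite{BDTW}, each rule comes with a fixed typing context. The theories and derivations treated by Blot \al are then particular cases of ours, their conversion $(\Gamma_1 \vdash t_1 : A_1) \equiv (\Gamma_2 \vdash t_2 : A_2)$ being read as $\Gamma_1 \vdash t_1 \equiv t_2 : A_1$. The target of our translation may be an infinite, well-ordered signature.

Weakening, substitution, conversion of contexts and inversion of typing are proved by the usual inductions, and we use them silently. Types are unique up to conversion, the case of applications being given by \textsc{InjCod}.

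The \emph{shape} of a type is the simple type obtained by forgetting its terms: $C~\bm{t}$ has shape $C$, and $\Pi x : A.~B$ has shape $\sigma \ra \tau$ if $A$ and $B$ have shapes $\sigma$ and $\tau$. When there is no rule on types, an induction shows that convertible types have the same shape and convertible components, and that the two injectivity rules are redundant. In particular, without rewrite rules we have the ordinary \lpc.

\subsection{Typed and Untyped Conversion}

The injectivity rules are absent from~\cite{BDTW}. We include them because they are what is needed to recover untyped conversion. In this subsection we work without $\eta$. Let $\lra_{\beta\Sigma}$ be the closure under all constructors of $\beta$-reduction and of the instances $\ell\theta \lra r\theta$, with $\theta$ arbitrary, and let $\equiv_{\beta\Sigma}$ be the equivalence it generates. In the \emph{untyped} system, the second premise of \textsc{Conv} is replaced by $\Gamma \vdash B : \Type$ and $A \equiv_{\beta\Sigma} B$.

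A rule $[x_1 : B_1, \ldots, x_n : B_n]~\ell \lra r$ is \emph{regular} when $\ell$ is headed by a constant and contains for each $i$, outside any binder, an application $L~x_i$ such that $L$ is well typed in $x_1 : B_1, \ldots, x_{i-1} : B_{i-1}$ and expects an argument of type $B_i$. Here $L$ may be a partially applied type constant. These are the rules whose context is found by type-checking the left-hand side from left to right, such as $x + \mathsf{succ}~y \lra \mathsf{succ}~(x + y)$ and the rules of the prelude.

\begin{proposition}
\label{prop_untyped}
If the rules of a theory are regular and $\lra_{\beta\Sigma}$ is confluent, then the typed and the untyped systems derive the same typing judgments.
\end{proposition}

\begin{proof}
By induction on derivations, $\Gamma \vdash M \equiv N : K$ implies $M \equiv_{\beta\Sigma} N$. For the injectivity rules, we use confluence and the fact that no left-hand side is a product. So typed derivations yield untyped ones.

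Conversely, we show by induction on $M$ that, in the typed system, $\Gamma \vdash M : K$ and $M \lra_{\beta\Sigma} N$ imply $\Gamma \vdash M \equiv N : K$. A step in a subexpression is handled by congruence. If $M = (\lambda x : A.~t)~u$, inversion gives $\Gamma, x : A \vdash t : B$ and $\Gamma \vdash u : A'$ with $\Pi x : A.~B \equiv \Pi x : A'.~B'$. By \textsc{InjDom}, $u$ has type $A$ and \textsc{Beta} applies. If $M = \ell\theta$, we prove $\Gamma \vdash x_i\theta : B_i\theta$ by induction on $i$. Take $L~x_i$ as in the definition. By substitution, $L\theta$ expects an argument of type $B_i\theta$. Since $L\theta$ is applied to $x_i\theta$ in $M$, outside any binder, uniqueness of types and \textsc{InjDom} give the claim. So \textsc{Rule} applies. In both cases, the conversion holds at $K$ by uniqueness of types.

By confluence, two well-formed types related by $\equiv_{\beta\Sigma}$ are therefore convertible in the typed system. We conclude by induction on untyped derivations. \qed
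\end{proof}
For Pure Type Systems, the injectivity rules are not needed for such an equivalence~\cite{adams,siles}. With rewrite rules, they are.

\begin{proposition}
\label{prop_counter}
There are a confluent theory with regular rules and a closed type that is provable with untyped conversion, but not with typed conversion deprived of \textsc{InjDom} and \textsc{InjCod}.
\end{proposition}

\begin{proof}
We take the theory
\begin{mathpar}
\iota : \Type

c, d : \iota

P : \iota \ra \Type

h : P~d

E : \Type
\\
E \lra (P~c \ra \iota)

E \lra (P~d \ra \iota)

c \lra (\lambda x : P~c.~d)~h
\end{mathpar}
The last rule is well typed without injectivity, as $(P~c \ra \iota) \equiv E \equiv (P~d \ra \iota)$. Let $\varphi$ replace $c$ by $d$ and $E$ by $P~d \ra \iota$. Every $M$ reduces to $\varphi(M)$, and $M \lra_{\beta\Sigma} N$ implies $\varphi(M) \equiv_\beta \varphi(N)$. Confluence thus follows from that of $\beta$. As $c \equiv_{\beta\Sigma} d$, the term $h$ proves $P~c$ in the untyped system.

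We now give a model of the typed system without injectivity. Assign to $E$ the shape $P \ra \iota$, so that convertible types have the same shape. Let $|\iota| = \{0,1\}$ and $|P| = \{0\}$, and let $|\sigma \ra \tau|$ be the set of all functions from $|\sigma|$ to $|\tau|$. The constant function with value $0$ is also written $0$. A type of shape $\sigma$ denotes a subset of $|\sigma|$, and its terms denote elements of $|\sigma|$. We set $\sem{\iota} = |\iota|$ and $\sem{E} = |P \ra \iota|$, and $\sem{P~t}$ is $\{0\}$ if $\sem{t} = 1$ and is empty otherwise. We set $\sem{c} = \sem{h} = 0$, $\sem{d} = 1$, $\sem{t~u} = \sem{t}(\sem{u})$, and
\begin{align*}
\sem{\Pi x : A.~B} &= \{ f \mid f(v) \in \sem{B}_{x := v} \text{ for all } v \in \sem{A} \}, \\
\sem{\lambda x : A.~t}(v) &= \sem{t}_{x := v} \text{ if } v \in \sem{A}, \text{ and } 0 \text{ otherwise.}
\end{align*}
Both $P~c \ra \iota$ and $P~d \ra \iota$ denote $|P \ra \iota|$, and $(\lambda x : P~c.~d)~h$ denotes $0$ because $\sem{P~c}$ is empty. So the three rules hold. By induction on derivations, under any valuation that satisfies the context, typing implies membership and conversion implies equality. For \textsc{Beta}, the premise ensures that $\sem{u} \in \sem{A}$. Hence $P~c$ has no closed proof. \qed
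\end{proof}
The clause for $\lambda$ also interprets abstractions at the level of type families, with the empty set in place of $0$. So the counterexample applies to the system of~\cite{BDTW} as it stands.

\section{Equalities}
\label{part_eq}

We now fix a theory $\T$ and describe the target, which has no rewrite rule. It has $\eta$ if and only if the source does. We write $\vdashr$ for the judgments of $\T$ and $\vdash$ for those of the target. In this section, we define an equality on a universe, and then extend it to the types built from the constants of $\T$.

\subsection{A Universe with Heterogeneous Equality}

The signature $\Sigma_{eq}$ does not depend on $\T$. It declares a universe, an equality on codes and a heterogeneous equality~\cite{mcbride} on their elements:
\begin{mathpar}
\Un : \Type

\Tm : \Un \ra \Type

{\simeq} : \Un \ra \Un \ra \Type

{\approx} : \Pi a, a' : \Un.~\Tm~a \ra \Tm~a' \ra \Type
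\end{mathpar}
The next declarations are implicitly closed by products over the variables
\begin{mathpar}
a : \Un

b : \Tm~a \ra \Un

y : \Tm~a

f : \Pi y : \Tm~a.~\Tm~(b~y)

g : \Tm~(\cpi~a~b)
\end{mathpar}
their primed copies, and $p : a \simeq a'$. We omit the arguments $a, a', b, b'$ when they can be inferred. There are four operators
\begin{mathpar}
\cpi~a~b : \Un

\lam~f : \Tm~(\cpi~a~b)

\app~g~y : \Tm~(b~y)

\coe~p~y : \Tm~a'
\end{mathpar}
and there are axioms stating that $\simeq$ and $\approx$ are reflexive, symmetric and transitive, and the following ones.
\[
\begin{array}{lcl}
\mathsf{coh} &:& \coe~p~y \approx y \\
\mathsf{beta} &:& \app~(\lam~f)~y \approx f~y \\
\mathsf{congPi} &:& a \simeq a' \ra (\Pi y, y'.~y \approx y' \ra b~y \simeq b'~y') \ra \cpi~a~b \simeq \cpi~a'~b' \\
\mathsf{congLam} &:& a \simeq a' \ra (\Pi y, y'.~y \approx y' \ra f~y \approx f'~y') \ra \lam~f \approx \lam~f' \\
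\mathsf{congApp} &:& g \approx g' \ra y \approx y' \ra \app~g~y \approx \app~g'~y' \\
\mathsf{injDom} &:& \cpi~a~b \simeq \cpi~a'~b' \ra a \simeq a' \\
\mathsf{injCod} &:& \cpi~a~b \simeq \cpi~a'~b' \ra y \approx y' \ra b~y \simeq b'~y'
\end{array}
\]
The two equalities are new type constants, and not propositions of $\T$. The hypotheses of a statement of $\T$ therefore cannot mention them, and we will be able to read them as the conversion of $\T$.

\subsection{Closed Equations}

A \emph{closed equation} is a pair $(z_0, z_1)$ of closed terms of a closed type $Z$. To \emph{postulate} it is to declare its two Leibniz axioms
\[
\Pi m : Z \ra \Un.~m~z_0 \simeq m~z_1
\qquad
\Pi m : Z \ra \Un.~\Pi w : (\Pi z : Z.~\Tm~(m~z)).~w~z_0 \approx w~z_1 .
\]
With $\eta$, the signature $\Sigma_{eq}$ also contains the axiom $\mathsf{eta} : \lam~(\lambda y.~\app~g~y) \approx g$, and postulates the \emph{selection equation}
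\[
(\lambda a, y_0, y_1, e.~y_0, \quad \lambda a, y_0, y_1, e.~y_1) \quad\text{at type}\quad \Pi a : \Un.~\Pi y_0, y_1 : \Tm~a.~y_0 \approx y_1 \ra \Tm~a .
\]

\begin{definition}[Interchangeable terms]
Let $\Gamma \vdash A : \Type$. The relation $\sim$ on the terms of type $A$ in $\Gamma$ is the least equivalence relation that contains conversion and satisfies $s[z \mapsto z_0] \sim s[z \mapsto z_1]$ whenever $(z_0, z_1)$ is a postulated equation at type $Z$ and $\Gamma, z : Z \vdash s : A$.
\end{definition}
This relation is not a type of the target. It makes sense at every type $A$, and it is stable under abstraction without any axiom.

\begin{lemma}
\label{lemma_inter}
The relation $\sim$ is stable under weakening and substitution. Moreover:
\begin{enumerate}
\item If $t \sim u$ in $\Gamma, x : A$, then $\lambda x : A.~t \sim \lambda x : A.~u$ in $\Gamma$.
\item If $t \sim u$ at type $A$, and $\Gamma, x : A \vdash w : B$ with $x$ not free in $B$, then $w[t] \sim w[u]$.
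\item If $t \sim u$ at type $A$ and $\Gamma, x : A \vdash m : \Un$, then $m[t] \simeq m[u]$ is provable. If also $\Gamma, x : A \vdash w : \Tm~m$, then $w[t] \approx w[u]$ is provable.
\item With $\eta$, if $t$ and $u$ have the same type $\Tm~a$ and $t \approx u$ is provable, then $t \sim u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For stability and the first three items, it suffices to treat one step, given by a term $s$. Stability holds because $Z$, $z_0$ and $z_1$ are closed. For the same reason, in the first item we can move $z$ before $x$ in the context, and take the step given by $\lambda x : A.~s$. For the second item, we take $w[s]$. For the third, we apply the Leibniz axioms to $\lambda z.~m[s]$ and $\lambda z.~w[s]$. For the fourth, if $e : t \approx u$, we use the selection equation with $s = z~a~t~u~e$. \qed
\end{proof}

\subsection{Codes of Plain Types}

Each type constant of $\T$ will be declared in the target. A shape is \emph{plain} when it only contains such constants, and a type of the target is plain when its shape is. The terms inside a plain type are arbitrary.

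To use genuine constants rather than schemas, we observe that all the types of a plain shape $\sigma$ are instances of one \emph{generic type} $G_\sigma$, which lives in a context $\Delta_\sigma$. We define them together with the list $\prm(A)$ of the \emph{parameters} of a plain type. If the target declares $C : \Pi\Delta.~\Type$ and $\bm{x}$ lists the variables of $\Delta$, then
\[ \Delta_C = \Delta \qquad G_C = C~\bm{x} \qquad \prm(C~\bm{t}) = \bm{t} . \]
If $\Delta_\tau = y_1 : B_1, \ldots, y_n : B_n$ is renamed apart from $\Delta_\sigma$ and $\theta$ replaces each $y_i$ by $y_i~x$, then
\begin{align*}
\Delta_{\sigma \ra \tau} &= \Delta_\sigma,~ y_1 : (\Pi x : G_\sigma.~B_1\theta), \ldots, y_n : (\Pi x : G_\sigma.~B_n\theta), \\
G_{\sigma \ra \tau} &= \Pi x : G_\sigma.~G_\tau\theta, \\
\prm(\Pi x : A.~B) &= \prm(A),~ \lambda x : A.~\prm(B),
\end{align*}
where the abstraction is applied to each parameter of $B$. By induction on $\sigma$, if $A$ is well formed in $\Gamma$ and has shape $\sigma$, then $\Gamma \vdash \prm(A) : \Delta_\sigma$ and $A \equiv G_\sigma[\prm(A)]$. The parameters commute with substitution and respect conversion.

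\begin{definition}[Coding]
\label{def_coding}
A coding consists of a constant $\hat{C} : \Pi\Delta_C.~\Un$ for each type constant $C$ of $\T$ and, for each plain shape $\sigma$, of closed terms
\[
\up_\sigma : \Pi\Delta_\sigma.~G_\sigma \ra \Tm~\code{G_\sigma} \qquad \dn_\sigma : \Pi\Delta_\sigma.~\Tm~\code{G_\sigma} \ra G_\sigma .
\]
Here, for $A$ of shape $\sigma$, we write $\up_A = \up_\sigma~\prm(A)$ and $\dn_A = \dn_\sigma~\prm(A)$, and
\[
\code{C~\bm{t}} = \hat{C}~\bm{t} \qquad \code{\Pi x : A.~B} = \cpi~\code{A}~(\lambda y : \Tm~\code{A}.~\code{B}[x \mapsto \dn_A\,y]) .
\]
For $f$ of plain type $G = \Pi x : A.~B$, let $f^\sharp = \lambda y : \Tm~\code{A}.~(\up_B\,(f~x))[x \mapsto \dn_A\,y]$. In every context, for all plain $A$ and $G$ and all $x$, $y$, $f$ of the right types, we require:
\begin{enumerate}
\item[\textup{(L1)}] $\up_A\,(\dn_A\,y) \approx y$ is provable,
\item[\textup{(L2)}] $\dn_A\,(\up_A\,x) \sim x$,
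\item[\textup{(L3)}] $\app~(\up_G\,f)~y \approx f^\sharp~y$ is provable,
\item[\textup{(L4)}] $\up_G\,(\lambda x : A.~f~x) \approx \lam~f^\sharp$ is provable.
\end{enumerate}
\end{definition}
The definition proceeds by recursion on shapes, since $\code{G_\sigma}$ only uses smaller shapes. The terms $\code{A}$, $\up_A$ and $\dn_A$ commute with substitution and respect conversion. It is therefore enough to check the laws for the generic types. We often omit the subscripts.

A first way to get a coding is to declare it. Let $\Sigma_\sigma$ be the finite block that declares $\hat{C}$ if $\sigma = C$, the constants $\up_\sigma$ and $\dn_\sigma$, an axiom (L1) for $G_\sigma$, and axioms (L3) and (L4) for $G_\sigma$ if $\sigma$ is an arrow, and that postulates the closed equation
\[ (\lambda\Delta_\sigma.~\lambda x : G_\sigma.~\dn(\up x), \quad \lambda\Delta_\sigma.~\lambda x : G_\sigma.~x) . \]
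The law (L2) is then the step given by $s = z~\prm(A)~x$. So the blocks $\Sigma_\sigma$, for all plain $\sigma$, provide a coding.

\subsection{A Finite Coding}

With $\eta$, only the blocks of the type constants have to be declared. The next lemma is the key to finiteness.

\begin{lemma}[Finite coding]
\label{lemma_finite}
With $\eta$, a signature that contains $\Sigma_{eq}$ and the blocks $\Sigma_C$, for the type constants $C$ of $\T$, has a coding.
\end{lemma}

\begin{proof}
We proceed by induction on the shape. Let $G = \Pi x : A.~B$ be the generic type of an arrow shape, in its context $\Delta$. The laws hold for the shapes of $A$ and $B$. By (L2) for $A$ and \cref{lemma_inter}(3), there is a term $q$ such that
\[ \Delta, x : A \vdash q : \code{B}[x \mapsto \dn(\up x)] \simeq \code{B} . \]
We define
\[
\up_G\,f = \lam~f^\sharp \qquad\qquad \dn_G\,g = \lambda x : A.~\dn_B\,(\coe~q~(\app~g~(\up_A\,x))),
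\]
and we abstract over $\Delta$ and over $f$ or $g$ to get closed terms. This agrees with \cref{def_coding}, because $\prm(G)$ is convertible, with $\eta$, to the list of the variables of $\Delta$. The law (L3) is the axiom $\mathsf{beta}$, and (L4) holds by $\eta$ and reflexivity.

For (L2), we work in $\Delta, f : G, x : A$ and let $w = \up_B\,(f~x)$. We can prove
\[
\coe~q~(\app~(\lam~f^\sharp)~(\up x)) \;\approx\; \app~(\lam~f^\sharp)~(\up x) \;\approx\; w[x \mapsto \dn(\up x)] \;\approx\; w ,
\]
by $\mathsf{coh}$, by $\mathsf{beta}$, and by (L2) for $A$ with \cref{lemma_inter}(3). The first and last terms both have type $\Tm~\code{B}$, so they are interchangeable by \cref{lemma_inter}(4). By \cref{lemma_inter}(2) and (L2) for $B$, we get
\[
\dn_B\,(\coe~q~(\app~(\lam~f^\sharp)~(\up x))) \;\sim\; \dn_B\,(\up_B\,(f~x)) \;\sim\; f~x .
\]
By \cref{lemma_inter}(1), $\dn_G\,(\up_G\,f) \sim \lambda x : A.~f~x$, which is convertible to $f$ by $\eta$.

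For (L1), let $g : \Tm~\code{G}$. By (L1) for $B$ and $\mathsf{coh}$, we can prove $\up_B\,(\dn_G\,g~x) \approx \app~g~(\up x)$ for $x : A$. Assume $y \approx y'$, with $y, y' : \Tm~\code{A}$, and substitute $\dn y$ for $x$. Using $\mathsf{congApp}$ and (L1) for $A$, we obtain
\[ (\dn_G\,g)^\sharp~y \;\approx\; \app~g~(\up(\dn y)) \;\approx\; \app~g~y' . \]
By $\mathsf{congLam}$ and $\mathsf{eta}$, we conclude that $\up_G\,(\dn_G\,g) \approx \lam~(\lambda y.~\app~g~y) \approx g$. \qed
\end{proof}

\section{Replacing Rewrite Rules}
\label{part_trans}

From now on, the two cases are treated together. We assume a coding, given by all the blocks $\Sigma_\sigma$ without $\eta$, and by \cref{lemma_finite} with $\eta$. We first build transports between plain types, then translate derivations, and finally prove that the target proves nothing more than the source.

\subsection{Transports}

For plain types $A$ and $B$, and for $t : A$ and $u : B$, we write $A \simeq B$ for $\code{A} \simeq \code{B}$ and $t \approx u$ for $\up_A\,t \approx \up_B\,u$. We call two such types or terms \emph{equal} when the corresponding type is provable. This is an equivalence relation that contains conversion. For $p : A \simeq B$, the \emph{transport} of $t$ along $p$ is
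\[ \transp_{A,B}~p~t = \dn_B\,(\coe~p~(\up_A\,t)), \]
which has type $B$.

\begin{lemma}[Transport and congruence]
\label{lemma_transp}
In any context, for well-typed expressions whose types are plain or which are plain types, the following hold.
\begin{enumerate}
\item $\transp~p~t$ is equal to $t$.
\item If $f$ is equal to $f'$ and $t$ to $t'$, then $f~t$ is equal to $f'~t'$.
\item If $\Pi x : A.~B$ is equal to $\Pi x : A'.~B'$, then $A$ is equal to $A'$, and $B[t]$ is equal to $B'[t']$ whenever $t : A$ is equal to $t' : A'$.
\item Let $p : A \simeq A'$. If $B$ is equal to $B'[\transp~p~x]$ under $x : A$, then $\Pi x : A.~B$ is equal to $\Pi x : A'.~B'$. If $t$ is equal to $t'[\transp~p~x]$ under $x : A$, then $\lambda x : A.~t$ is equal to $\lambda x : A'.~t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from (L1) and $\mathsf{coh}$. By (L2) and \cref{lemma_inter}(3), if $t : A$ and if $B$ and $w : B$ depend on $x : A$, then we can prove
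\begin{equation}
\label{eq_round}
B[\dn(\up t)] \simeq B[t] \qquad\text{and}\qquad w[\dn(\up t)] \approx w[t] .
\end{equation}
For the second item, \eqref{eq_round} and (L3) give $\up(f~t) \approx f^\sharp~(\up t) \approx \app~(\up f)~(\up t)$, and likewise for $f'~t'$. We conclude with $\mathsf{congApp}$. For the third item, we use $\mathsf{injDom}$, and then $\mathsf{injCod}$ with $y = \up t$ and $y' = \up t'$, followed by \eqref{eq_round}.

For the last item, assume $y \approx y'$, with $y : \Tm~\code{A}$ and $y' : \Tm~\code{A'}$. By (L1) and the first item, $\transp~p~(\dn y)$ is equal to $\dn y'$. The hypothesis, and the third item applied to the reflexivity of $\Pi x : A'.~B'$, give
\[ B[\dn y] \;\simeq\; B'[\transp~p~(\dn y)] \;\simeq\; B'[\dn y'] . \]
We conclude with $\mathsf{congPi}$. In the same way, the second item gives $t[\dn y] \approx t'[\dn y']$, that is $(\lambda x : A.~t)^\sharp~y \approx (\lambda x : A'.~t')^\sharp~y'$. We conclude with $\mathsf{congLam}$ and (L4). \qed
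\end{proof}

\subsection{Translation of Terms}

We follow~\cite{oury,WST,BDTW} in defining the translation as a relation.

\begin{definition}[Translation]
We write $\ob{M} \trad M$, and call $\ob{M}$ a translation of $M$, when $\ob{M}$ is obtained from $M$ by wrapping some of its subterms in any number of transports. The relation is extended to contexts entry by entry, and $\Type \trad \Type$.
\end{definition}
Inside translations, we treat $\transp_{A,B}~p~t$ as a term former, which has type $B$ when $A$ and $B$ are well-formed plain types, $p : A \simeq B$ and $t : A$. Conversion is checked after unfolding it. A translation of a type is plain and has the same shape. If $\ob{M} \trad M$ and $\ob{u} \trad u$, then $\ob{M}[\ob{u}] \trad M[u]$. In a context of plain types, a well-typed translation of a term has a plain type.

\begin{lemma}[Equality of translations]
\label{lemma_equal}
Let $\Gamma$ be a context of plain types. Two translations of the same expression $M$ that are well typed in $\Gamma$ are equal in $\Gamma$.
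\end{lemma}

\begin{proof}
We proceed by induction on $M$, for all $\Gamma$. By \cref{lemma_transp}(1), we can remove the outermost transports of both translations.
\begin{itemize}
\item For a variable or a constant, we use reflexivity. For an application, we use the induction hypotheses and \cref{lemma_transp}(2).
\item Let the translations be $\Pi x : A_1.~B_1$ and $\Pi x : A_2.~B_2$. By induction there is some $p : A_1 \simeq A_2$. Then $B_1$ and $B_2[\transp~p~x]$ are translations of the same type, and are well typed in $\Gamma, x : A_1$. We conclude by induction and \cref{lemma_transp}(4). Abstractions are treated in the same way.
\item Let the translations be $C~\bm{t}$ and $C~\bm{u}$. By induction each $t_i$ is equal to $u_i$. We start from the reflexivity of the plain type $\Pi\Delta_C.~G_C$, and apply \cref{lemma_transp}(3) once for each argument. \qed
\end{itemize}
\end{proof}
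It follows that we can \emph{switch} between two well-formed translations $A_1$ and $A_2$ of a type: if $\ob{t} \trad t$ has type $A_1$, then some $\transp~p~\ob{t} \trad t$ has type $A_2$.

\subsection{Translation of Theories}

The signature $\Tax$ starts with $\Sigma_{eq}$, and continues with the entries of $\T$, translated one after the other.
\begin{itemize}
\item $C : \Pi\Delta.~\Type$ becomes $C : \Pi\ob{\Delta}.~\Type$. With $\eta$, it is followed by $\Sigma_C$. Without $\eta$, it is followed by the blocks $\Sigma_\sigma$ of all the new plain shapes, in order of size.
\item $c : A$ becomes $c : \ob{A}$.
\item $[\Delta]~\ell \lra r$ becomes the axiom $\mathsf{eq}_{\ell r} : \Pi\ob{\Delta}.~\ob{\ell} \approx \ob{r}$, with $\simeq$ instead of $\approx$ if $\ell$ and $r$ are types.
\end{itemize}
Here the translations are any well-typed ones, and we insert no transport in an entry that does not need any. With $\eta$, we thus add to $\Sigma_{eq}$ seven declarations for each type constant and one for each other entry.

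\begin{example}
The prelude rule $\El~(x \rightsquigarrow_d y) \lra \Pi z : \El~x.~\El~(y~z)$, which is kept in~\cite{BDTW}, becomes an axiom of type
\[ \Pi x : \Set.~\Pi y : \El~x \ra \Set.~\big(\El~(x \rightsquigarrow_d y) \simeq \Pi z : \El~x.~\El~(y~z)\big) . \]
A term of type $\El~(x \rightsquigarrow_d y)$ is transported along this axiom before being applied.
\end{example}

\begin{theorem}[Conservative elimination of all the rules]
\label{thm_elim}
Let $\T$ be a theory, with or without $\eta$. The signature $\Tax$ exists, has no rewrite rule, and is finite in the case with $\eta$. It satisfies the following, where $\ob{\Gamma}$ is any well-formed translation of $\Gamma$.
\begin{enumerate}
\item If $\vdashr \Gamma$, then $\Gamma$ has a well-formed translation.
\item If $\Gamma \vdashr M : K$, then $\ob{\Gamma} \vdash \ob{M} : \ob{K}$ for some well-typed $\ob{M} \trad M$ and $\ob{K} \trad K$.
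\item If $\Gamma \vdashr M \equiv N : K$, then any translations of $M$ and $N$ that are well typed in $\ob{\Gamma}$ are equal in $\ob{\Gamma}$.
\item If $\ob{A} \trad A$ is well formed in $\ob{\Gamma}$ and $\ob{\Gamma} \vdash s : \ob{A}$, where $s$ is an arbitrary term of $\Tax$, then $\Gamma \vdashr t : A$ for some $t$.
\item If $\ob{M} \trad M$ and $\ob{N} \trad N$ are well typed and equal in $\ob{\Gamma}$, then $\Gamma \vdashr M \equiv N : K$ for some $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last two items are proved in \cref{part_model}. Suppose that a prefix of $\T$ has been translated. We prove the first three items for this prefix, by a simultaneous induction on derivations. The first two then provide the translation of the next entry, which gives the existence of $\Tax$.

We begin with the typing rules.
\begin{itemize}
\item \textsc{Empty}, \textsc{Decl}, \textsc{Var} and \textsc{Const} are immediate.
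\item \textsc{Prod} and \textsc{Abs}: we translate $A$ in $\ob{\Gamma}$, then use the induction hypothesis in $\ob{\Gamma}, x : \ob{A}$.
\item \textsc{App}: a translation of a product is a product, so we get $\ob{t} : \Pi x : \ob{A}.~\ob{B}$. We translate $u$ and switch its type to $\ob{A}$. Then $\ob{t}~\ob{u}$ has type $\ob{B}[\ob{u}] \trad B[u]$.
\item \textsc{Atom}: let $\ob{\Delta} = x_1 : \ob{B}_1, \ldots, x_n : \ob{B}_n$ be the context chosen for $C$ in $\Tax$. For $i = 1, \ldots, n$, we translate $t_i$ and switch its type to $\ob{B}_i[\ob{t}_1, \ldots, \ob{t}_{i-1}]$. This gives $\ob{\Gamma} \vdash \ob{\bm{t}} : \ob{\Delta}$.
\item \textsc{Conv}: we get $\ob{t} : \ob{A}$ from the first premise, and $\ob{B}$ from a presupposition of the second. The third item gives $p : \ob{A} \simeq \ob{B}$, and we take $\transp~p~\ob{t}$.
\end{itemize}
For the conversion rules, the presuppositions ensure that both sides of each conversion have well-typed translations. By \cref{lemma_equal}, it suffices to prove the equality of one pair of translations.
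\begin{itemize}
\item Reflexivity, symmetry, transitivity and conversion of $K$ follow from the induction hypotheses, as equality is an equivalence relation.
\item The congruence rules are treated as the corresponding cases of \cref{lemma_equal}, with the induction hypotheses on the premises. For products, for instance, we get $p : \ob{A} \simeq \ob{A}'$ and apply the second hypothesis to $\ob{B}$ and $\ob{B}'[\transp~p~x]$ in $\ob{\Gamma}, x : \ob{A}$.
\item \textsc{Beta}: we translate $u$, getting $\ob{u} : \ob{A}$, and then $t$ in $\ob{\Gamma}, x : \ob{A}$. The translations $(\lambda x : \ob{A}.~\ob{t})~\ob{u}$ and $\ob{t}[\ob{u}]$ are convertible in the target. For \textsc{Eta}, so are $\lambda x : \ob{A}.~\ob{t}~x$ and $\ob{t}$.
\item \textsc{Rule}: as for \textsc{Atom}, we get $\ob{\Gamma} \vdash \ob{\bm{t}} : \ob{\Delta}$, where $\ob{\Delta}$ is the context of $\mathsf{eq}_{\ell r}$. Then $\mathsf{eq}_{\ell r}~\ob{\bm{t}}$ proves the equality of $\ob{\ell}[\ob{\bm{t}}]$ and $\ob{r}[\ob{\bm{t}}]$.
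\item \textsc{InjDom} follows from \cref{lemma_transp}(3). For \textsc{InjCod}, let $\ob{\Gamma}, x : A_0$ be the given translation of $\Gamma, x : A$. By induction, $\Pi x : \ob{A}.~\ob{B}$ is equal to $\Pi x : \ob{A}'.~\ob{B}'$. By \cref{lemma_equal,lemma_transp}, there are $p : A_0 \simeq \ob{A}$ and $p' : A_0 \simeq \ob{A}'$, and $\transp~p~x$ is equal to $\transp~p'~x$. So $\ob{B}[\transp~p~x]$ is equal to $\ob{B}'[\transp~p'~x]$, and these are translations of $B$ and $B'$. \qed
\end{itemize}
\end{proof}

\begin{corollary}[Conservativity in both directions]
\label{cor_cons}
Let $\Gamma$ and $A$ only use constants of $\T$, and assume $\Gamma \vdash A : \Type$ in $\Tax$. Then $A$ is provable in $\Gamma$ in the theory $\T$ if and only if it is provable in $\Gamma$ in $\Tax$.
\end{corollary}

\begin{proof}
Here $\Gamma$ and $A$ are translations of themselves. One direction is the second item of \cref{thm_elim}, followed by a switch to $A$. The other is the fourth item. \qed
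\end{proof}
In particular, $\T$ and $\Tax$ are equiconsistent. By \cref{prop_untyped}, the case without $\eta$ applies to untyped conversion when $\T$ is confluent and regular. Moreover, a derivation without $\eta$ is also a derivation with $\eta$. All the derivations considered in~\cite{BDTW} can thus be translated, for each theory, into one finite signature of LF with $\eta$.

\subsection{A Model of the Axioms}
\label{part_model}

To prove the last two items of \cref{thm_elim}, we interpret $\Tax$ in presheaves over the syntax of $\T$. We use two standard results~\cite{hofmann97}. First, presheaves over a small category form a model of extensional type theory, which serves as an internal language. Second, the \lpc can be interpreted in any category with families that has $\Pi$-types, once the constants are interpreted. Derivable judgments then hold, convertible expressions have the same denotation, and $\eta$ is sound if the $\Pi$-types satisfy it. The annotations on applications used in~\cite{hofmann97} are determined up to conversion, by uniqueness of types.

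\paragraph{The syntax as a universe.} Consider the category of the well-formed contexts of $\T$ and of the substitutions up to conversion, and let $\Yo$ be its Yoneda embedding. Types and terms up to conversion form a presheaf $\bTy$ and a family $\bTm$ over $\bTy$, and $\Yo(\Gamma, x : A)$ is the extension of $\Yo\Gamma$ by $\bTm~A$. By the Yoneda lemma, a pair of $a : \bTy$ and $b : \bTm~a \ra \bTy$ at stage $\Gamma$ is a pair of a type $A$ in $\Gamma$ and a type $B$ in $\Gamma, x : A$, up to conversion. Likewise, a function $f : \Pi y : \bTm~a.~\bTm~(b~y)$ is a term of type $B$ in $\Gamma, x : A$. Hence the products, abstractions and applications of $\T$ define internal operations $\mathbf{pi}$, $\mathbf{lam}$ and $\mathbf{app}$~\cite{awodey}. They satisfy $\mathbf{app}~(\mathbf{lam}~f)~y = f~y$, and also $\mathbf{lam}~(\mathbf{app}~g) = g$ in the case with $\eta$. By \textsc{InjDom} and \textsc{InjCod}, $\mathbf{pi}$ is injective.

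\paragraph{The model.} Its contexts are presheaves. The types over $X$ are the disjoint union of the \emph{inner} types, which are the maps $a : X \ra \bTy$, and of the \emph{outer} types, which are the families of presheaves over $X$. The terms of an inner type $a$, and the extension of $X$ by $a$, are those of the family $\bTm~a$. The product of two inner types is the inner type given by $\mathbf{pi}$, with $\mathbf{lam}$ and $\mathbf{app}$. Any other product is the outer type given by the product of the underlying families. Substitution preserves the two kinds of types, so this is a category with families with $\Pi$-types. It satisfies $\eta$ in the case with $\eta$.

\paragraph{The signature $\Sigma_{eq}$.} Its four type constants denote outer types. We interpret $\Un$ by $\bTy$, $\Tm$ by $\bTm$, $a \simeq a'$ by $a = a'$, and $y \approx y'$ by the equality $(a, y) = (a', y')$ of dependent pairs. We interpret $\cpi$, $\lam$ and $\app$ by $\mathbf{pi}$, $\mathbf{lam}$ and $\mathbf{app}$, and $\coe$ by the identity. The axioms $\mathsf{congPi}$ and $\mathsf{congLam}$ hold by function extensionality in the internal language. The axioms $\mathsf{congApp}$, $\mathsf{injDom}$ and $\mathsf{injCod}$ hold by the injectivity of $\mathbf{pi}$. The other ones are immediate. The Leibniz axioms of a closed equation hold as soon as its two sides have the same denotation, which is the case for the selection equation.

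\begin{lemma}
\label{lemma_model}
This interpretation extends to $\Tax$ in such a way that:
\begin{enumerate}
\item A plain type $A$ denotes an inner type, $\sem{\code{A}} = \sem{A}$, and $\up_A$ and $\dn_A$ denote identity maps.
\item If $\ob{\Gamma} \trad \Gamma$ is well formed, then $\vdashr \Gamma$ and $\sem{\ob{\Gamma}} \cong \Yo\Gamma$. If $\ob{M} \trad M$ is well typed in $\ob{\Gamma}$, then $M$ is well typed in $\Gamma$, and $\sem{\ob{M}}$ corresponds to the conversion class of $M$ under the Yoneda lemma.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the order of $\Tax$, and maintain both items for the part of the signature interpreted so far.

For $C : \Pi\ob{\Delta}.~\Type$, we have $\sem{\ob{\Delta}} \cong \Yo\Delta$, and the type $C~\bm{x}$ of $\T$ gives a map $\Yo\Delta \ra \bTy$. This map interprets both $C$, as an inner type, and $\hat{C}$. So plain types denote inner types. For $c : \ob{A}$, the class of $c$ is a term of the inner type $\sem{\ob{A}}$, and we take it as $\sem{c}$.

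We prove the first item by induction on the shape. If it holds for $A$ and $B$, then $\code{\Pi x : A.~B}$ denotes $\mathbf{pi}~\sem{A}~\sem{B}$, which is $\sem{\Pi x : A.~B}$, and $f^\sharp$ denotes $\mathbf{app}~\sem{f}$. For a declared block $\Sigma_\sigma$, we can therefore interpret $\up_\sigma$ and $\dn_\sigma$ by identity maps. The two sides of (L1), (L3), (L4) and of the closed equation of the block then have the same denotation, so its axioms hold. For the terms defined in \cref{lemma_finite}, both $\up_G$ and $\dn_G$ denote $g \mapsto \mathbf{lam}~(\mathbf{app}~g)$, which is the identity by $\eta$.

The second item is proved by induction on the translation. For contexts, we use the description of $\Yo(\Gamma, x : A)$. Variables and constants denote their own classes. Products, abstractions and applications only involve inner types, so they are interpreted by $\mathbf{pi}$, $\mathbf{lam}$ and $\mathbf{app}$, that is by the same constructions in $\T$. For $\transp_{A,B}~p~\ob{t}$, the denotation of $p$ shows that $\sem{A} = \sem{B}$, and by the first item the transport has the same denotation as $\ob{t}$.

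Finally, consider $\mathsf{eq}_{\ell r}$. By the second item, $\ob{\ell}$ and $\ob{r}$ denote the classes of $\ell$ and $r$ in $\Delta$. These classes coincide by \textsc{Rule}, so the axiom holds. \qed
\end{proof}
We can now finish the proof of \cref{thm_elim}. If $\ob{\Gamma} \vdash s : \ob{A}$, then $\sem{s}$ is a section over $\Yo\Gamma$ of $\bTm~A$. By the Yoneda lemma, it is the class of a term $t$ such that $\Gamma \vdashr t : A$. If $\ob{M}$ and $\ob{N}$ are equal, the denotation of the proof shows that $M$ and $N$ have the same class, and that so do their types if they are terms. \qed

\section{No Finite Axiomatization without \texorpdfstring{$\eta$}{eta}}
\label{part_eta}

The transports of \cref{lemma_finite} expand the functions they act on. In this section, we show that this is unavoidable, whatever axioms are chosen. We work without $\eta$, in the theory $\T_0$ given by
\begin{mathpar}
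\iota : \Type

c : \iota

d : \iota

P : \iota \ra \Type

c \lra d
\end{mathpar}
The type $\Pi u, v : \iota.~P~u \ra P~v$ is not provable in $\T_0$. Indeed, it is empty in the set-theoretic model where $\iota$ has two elements, $c$ and $d$ denote the same one, and $P$ holds of exactly one element.

\begin{theorem}[Necessity of $\eta$]
\label{thm_eta}
Let $\Sigma$ be a finite signature without rewrite rules that contains the four declarations of $\T_0$. Assume that every closed type over these constants that is well formed in $\Sigma$ and provable in $\T_0$ is provable in $\Sigma$, without $\eta$. Then $\Pi u, v : \iota.~P~u \ra P~v$ is provable in $\Sigma$. In particular, no such $\Sigma$ satisfies \cref{cor_cons}.
\end{theorem}

\begin{proof}
Let $\mathcal{S}$ be the finite set formed by the type constants of $\Sigma$, the shapes of the types that occur in $\Sigma$, and their subshapes. Let $B = \iota \ra \cdots \ra \iota$ have enough arrows for the shape $\rho = P \ra B$ not to be in $\mathcal{S}$. Let $\Gamma$ be the context
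\begin{mathpar}
v : \iota

F : \Pi z : \iota.~(P~z \ra B) \ra \iota

f : P~c \ra B

h : P~(F~c~f)

k : \Pi g : (P~d \ra B).~P~(F~d~g) \ra P~v
\end{mathpar}
It is well formed without the rule, and $k~f~h$ proves $P~v$ in $\T_0$. Hence $\Gamma \vdash s : P~v$ in $\Sigma$ for some $s$. By \cref{prop_untyped}, we can use untyped $\beta$-conversion in $\Sigma$. By normalization and subject reduction for the \lpc~\cite{LF}, we can take $s$ to be $\beta$-normal.

Call an expression \emph{tame} when $F$ and $k$ only occur at the head of subterms of the forms
\[ F~t~f, \qquad F~t~(\lambda x : A.~t'), \qquad k~(\lambda x : A.~t') . \]

\emph{The term $s$ is tame.} Let $\mathcal{S}'$ be $\mathcal{S}$ together with $\rho$ and its subshapes. We work in extensions of $\Gamma$ by variables whose shapes are in $\mathcal{S}$. We show by induction that normal types with shape in $\mathcal{S}$, and normal terms whose type has its shape in $\mathcal{S}'$, are tame. For a type, the components and the arguments have their shapes in $\mathcal{S}$. For an abstraction, note that $\sigma \ra \tau \in \mathcal{S}'$ implies $\sigma \in \mathcal{S}$ and $\tau \in \mathcal{S}'$. For a term whose head is neither $F$ nor $k$, all the arguments have their shapes in $\mathcal{S}$. In these cases the induction hypotheses suffice.

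Now let the head be $F$ or $k$. The shapes of $F$, $F~t$ and $k$ strictly contain $\rho$, so they are not in $\mathcal{S}'$. Hence the argument $w$ of shape $\rho$ is present, and all the arguments are tame by induction. If $w$ is not an abstraction, then $\rho$ is a suffix of the shape of its head. The only such head is $f$, so $w = f$. For $k$, this is impossible, because $P~c \ra B$ and $P~d \ra B$ are not $\beta$-convertible. This proves the claim.

\emph{Removing $F$ and $k$.} Let $u$ be a fresh variable. For a tame $M$, we define $M^\circ$ by
\[
(F~t~f)^\circ = u \qquad (F~t~(\lambda x : A.~t'))^\circ = v \qquad (k~(\lambda x : A.~t'))^\circ = \lambda p : P~v.~p
\]
and homomorphically in the other cases. Tame expressions are stable under the substitution of tame terms for variables outside $\Gamma$, and $(\cdot)^\circ$ commutes with these substitutions. So if $M$ is tame and $M \lra_\beta N$, then $N$ is tame and $M^\circ \equiv_\beta N^\circ$. By confluence, $\beta$-convertible tame expressions have $\beta$-convertible images.

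Let $\Gamma' = (u : \iota,~ v : \iota,~ f : P~c \ra B,~ h : P~u)$, and let $\Delta$ be tame with $\Gamma', \Delta^\circ$ well formed. We show by induction on a tame $M$, well typed in $\Gamma, \Delta$, that there is a tame $K$ with $\Gamma, \Delta \vdash M : K$ and $\Gamma', \Delta^\circ \vdash M^\circ : K^\circ$. For $F~t~w$, we take $K = \iota$. For $k~w$, we take $K = P~(F~d~w) \ra P~v$, whose image is $P~v \ra P~v$ because $w$ is an abstraction. For the other variables and the constants, we take the declared type. In particular, $(P~(F~c~f))^\circ = P~u$ is the type of $h$ in $\Gamma'$. Products and abstractions follow from the induction hypotheses. For any other application, the function has a tame type $\Pi x : A_1.~A_2$ and the argument has a tame type $A_1' \equiv_\beta A_1$. Then $A_1'^\circ \equiv_\beta A_1^\circ$, and we conclude with \textsc{Conv} and \textsc{App}. The arguments of a type constant are treated in the same way.

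It follows that $\Gamma' \vdash s^\circ : P~v$. We substitute for $f$ the constant function with value $c$, and we abstract over $u$, $v$ and $h$. \qed
\end{proof}

\section{Conclusion}

\paragraph{Discussion.} Every theory with well-typed rules has the same theorems as a signature of the plain \lpc, in which each rule is an equational axiom. With $\eta$, this signature is finite and has a number of declarations linear in that of the theory. Without $\eta$, it has one block of axioms for each shape of type, and no finite signature can replace it in general.

Some points are outside the scope of these results. Rules whose left-hand side is not typable, such as the linearized rules that are common in \textsc{Dedukti}~\cite{TR}, are not covered, and neither are abstractions at the level of type families. The converse direction of \cref{thm_elim} is relative to a conversion with injective products, which by \cref{prop_counter} can be stronger than that of~\cite{BDTW}. Finally, with $\eta$ we only consider typed conversion, and we do not claim an analogue of \cref{prop_untyped}. Comparing the two conversions in the presence of $\eta$ is known to be difficult~\cite{inversion}.

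\paragraph{Related work.} The closest work is that of Blot \al~\cite{BDTW}. The translation by insertion of transports and the lemma on the equality of translations come from there and from its predecessors~\cite{oury,WST}, which give a syntactic form to Hofmann's conservativity theorem~\cite{hofmann95}. The pair $\coe$ and $\mathsf{coh}$ is taken from observational type theory~\cite{ott}. Van Doorn \al~\cite{vandoorn} make conversions explicit in Pure Type Systems by adding a syntax of convertibility proofs, and injectivity rules for products appear for instance in~\cite{weirich}. Bocquet~\cite{bocquet} and Spadetto~\cite{spadetto} study the conservativity of strict equalities over weak ones in type theories with identity types. In all these works, equality is available uniformly at a whole class of types. To our knowledge, the question of a finite axiomatization inside LF had not been addressed.

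Three other ingredients adapt known ideas. Generic types play the role of the local universes of Lumsdaine and Warren~\cite{local}. The model with inner and outer types is in the spirit of the conservativity proof for two-level type theory~\cite{twolevel}. The proof of \cref{thm_eta} lets a variable tell abstractions from other functions, as in the intensional models of Boulier \al~\cite{next700}. Our use of closed equations is also reminiscent of Curry's axioms for combinatory logic, where finitely many closed equations replace the rule of rewriting under an abstraction~\cite{barendregt}.

\end{document}
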